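\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Strong Magnetic Fields Bind Any Two Polarons}
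\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical Coulomb repulsion $U_c$ for the binding of two Fr\"ohlich polarons in a strong constant magnetic field $B$. For every value $\alpha>0$ of the coupling constant, $U_c=(4+o(1))\,\alpha\ln\ln B$ as $B\to\infty$. A sufficiently strong field therefore binds two polarons however weak their coupling to the phonons and however strong their repulsion. The cause is an exchange attraction between distant solitons. It makes the one-dimensional Pekar-Tomasevich bipolaron bound at every finite repulsion, contrary to what had been expected.
\end{abstract}

\section{Introduction}

This paper settles the question whether a strong constant magnetic field helps two Fr\"ohlich polarons to bind. Let $E_1(\alpha,B)$ and $E_2(\alpha,U,B)$ be the ground state energies of one and of two polarons in a field of strength $B$. Here $\alpha$ is the electron-phonon coupling constant and $U$ is the strength of the Coulomb repulsion, whose physical range is $U>2\alpha$. As $E_2$ is non-decreasing in $U$, binding is governed by the critical repulsion
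$$
U_c(\alpha,B):=\sup\{U\geq 0\mid E_2(\alpha,U,B)<2E_1(\alpha,B)\}.
$$
Frank, Lieb, Seiringer and Thomas proved that $U_c(\alpha,0)\leq 53.2\,\alpha$ \cite{FLST2011}. We show that
\begin{equation}\label{main1}
U_c(\alpha,B)=(4+o(1))\,\alpha\,\ln\ln(B/\alpha^2),\qquad (B/\alpha^2\to\infty),
\end{equation}
uniformly in $\alpha\geq\alpha_0$, for any $\alpha_0>0$ (Theorem~\ref{main-thm}). In particular, for every $\alpha>0$ and every $U\geq53.2\,\alpha$, two polarons do not bind without a field and do bind in all sufficiently strong fields. The result holds for spin-polarized electrons as well, and also in the Pekar-Tomasevich approximation.

That a magnetic field should enhance binding was conjectured by Brosens and Devreese \cite{BD1996}. Griesemer and Wellig \cite{GW2013} gave the first proof that Fr\"ohlich bipolarons exist in magnetic fields of order $\alpha^2$, and they left the conjecture open. Their theorem requires $\alpha$ to be large and $U/\alpha$ to lie below an unspecified number greater than $2$. Statement \eqref{main1} confirms the conjecture for strong fields, at all couplings. We make no claim about weak fields or about monotonicity in $B$.

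A strong field confines the electrons to thin tubes, in which the Coulomb potential acts as a multiple of the $\delta$-function. This leads to the one-dimensional Pekar-Tomasevich functional
\begin{equation}\label{PT1}
\EE_u(f)=\int_{\R^2}|\nabla f|^2+u\int_\R|f(z,z)|^2\,dz-2\int_\R n_f(z)^2\,dz,\qquad \|f\|=1,
\end{equation}
where $u=2U/\alpha$ and $n_f$ is the sum of the two marginals of $|f|^2$. One polaron has energy $-1/3$ in this model, so the binding energy is $\Delta(u):=-\frac23-\inf\EE_u$. For fixed $\alpha$ and $U$ we obtain (Theorem~\ref{limit-thm})
\begin{equation}\label{main2}
2E_1-E_2=\frac{\alpha^2}{4}\big(\Delta(2U/\alpha)+o(1)\big)(\ln B)^2,\qquad(B\to\infty).
\end{equation}
It was shown in \cite{FLST2010} that $\Delta(\infty)=0$, and the expectation was stated there that binding ceases at a finite value of $u$. It does not. We prove (Theorem~\ref{oned-thm}) that
\begin{equation}\label{main3}
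\Delta(u)>0\quad\text{for all }u<\infty,\qquad \Delta(u)=e^{-(1+o(1))u/8}\quad(u\to\infty).
\end{equation}
The reason is the following. At $u=\infty$ two solitons at distance $R$ repel each other with an energy of about $8e^{-2R}$. At finite $u$ the electrons can pass through each other \emph{anywhere} between the solitons, which gains about $128\,Re^{-2R}/u$. The gain wins once $R>u/16$. In three dimensions it competes with the remaining Coulomb repulsion, which is smaller than the energy scale of \eqref{main2} by a factor $1/\ln B$. Equating $e^{-u/8}$ with $1/\ln B$ gives \eqref{main1}.

To turn this balance into a proof we need lower bounds whose error is $o(\ln B)$. We obtain them for localized electrons from Gross' logarithmic Sobolev inequality, used as in \cite{Fed1969}. The usual localization of the electrons is too expensive for this precision. We therefore first locate the phonons, and then cut the electronic wave function only where it is exponentially small. Localization in the phonon variables was used for a single polaron by Brooks and Seiringer \cite{BS2023}, and our treatment of very distant electrons follows \cite{FLST2011}.

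The reduction of the magnetic bipolaron to one dimension was proposed in \cite{SKVPD1992}, and the one-dimensional problem was studied in \cite{VPSD1994}. For atoms such a reduction is due to Lieb, Solovej and Yngvason \cite{LSY1994}. For one polaron it was proved by Frank and Geisinger \cite{FG2015}, with an error $O((\ln B)^{3/2})$; see also \cite{Gh2018,WZ2026}. The role of two-soliton potentials at $u=\infty$ is discussed in \cite{FGL2021}. The other rigorous results on binding in constant fields that we know of \cite{GHW2012,AG2014,We2013} concern the Pekar-Tomasevich model or large $\alpha$, with $U/\alpha$ below or close to $2$, as does the zero-field result of Miyao and Spohn \cite{MS2007}.

\section{The Model and the Upper Bound}

We write $x=(x^\perp,z)\in\R^2\times\R$, $k=(k^\perp,k_3)$ and $D=-i\nabla+\frac B2e_3\wedge x$. Let $\FF$ be the symmetric Fock space over $L^2(\R^3)$. For $N=1,2$ the energy $E_N$ is the infimum, on the unit sphere of $L^2(\R^{3N})\otimes\FF$, of the quadratic form of
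$$
H_N=\sum_{j=1}^N\Big(D_j^2-B+\frac{\sqrt\alpha}{\sqrt2\pi}\int\frac{dk}{|k|}\big(e^{ikx_j}a(k)+e^{-ikx_j}a^*(k)\big)\Big)+\int a^*(k)a(k)\,dk+\frac{U}{|x_1-x_2|}.
$$
Here and below, terms involving the second electron are absent if $N=1$. The form is defined as in \cite{GW2013}, and no symmetry is imposed unless we say so.

We define $L$, $\kappa$, $b$ and $u$ by
$$
L^2e^L=4B/\alpha^2,\qquad \kappa=\alpha L/2,\qquad b=B/\kappa^2=e^L,\qquad u=2U/\alpha .
$$
Then $L\sim\ln(B/\alpha^2)$. After scaling lengths by $\kappa$, the operator $\kappa^{-2}H_N$ becomes
$$
\sH_N=\sum_{j=1}^N\big(T_j+\Phi(x_j)\big)+\NN+\frac uL\,\frac1{|x_1-x_2|}.
$$
From now on $D$ is the magnetic momentum for the field $b$, $T=D^2-b\geq-\partial_z^2$, and
$$
\NN=\kappa^{-2}\int a^*(k)a(k)\,dk,\qquad \Phi(x)=\kappa^{-1}\big(a(g_x)+a^*(g_x)\big),\qquad g_x(k)=\frac{e^{-ikx}}{\pi\sqrt L\,|k|}.
$$
We set $\sE_1=\kappa^{-2}E_1$, $\sE_2(u)=\kappa^{-2}E_2$ and $\|\Psi\|_+^2=\sprod{\Psi}{(\sum_jT_j+\NN+1)\Psi}$. In phonon position space,
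\begin{equation}\label{position}
g_x(y)=\Big(\frac{2}{\pi^3L}\Big)^{1/2}\frac1{|x-y|^2},\qquad \sprod{g_x}{g_{x'}}=\frac{2}{L|x-x'|}.
\end{equation}
For a set $\Omega\subset\R^3$ of phonon positions, $\NN_\Omega$ and $\Phi_\Omega$ denote the parts of $\NN$ and $\Phi$ that belong to $\Omega$.

Throughout, $\alpha_0>0$ is fixed and $L$ is large. All constants $c,C$ and all error terms are uniform in $\alpha\geq\alpha_0$, that is, in $\kappa\geq\alpha_0L/2$. Our starting point is Theorem~1.1 of \cite{FG2015}. In the present normalization it states that $E_1=-\frac{\alpha^2}{12}(\ln B)^2+O((\ln B)^{3/2})$ for fixed $\alpha$.

\begin{lemma}\label{form-lm}
Fix $\delta,m>0$. Uniformly in $\Omega$, as $L\to\infty$,
$$
\delta T+m\NN_\Omega+\Phi_\Omega(x)\geq-\frac1{3\delta m^2}-o(1).
$$
Moreover, $T+\NN_\Omega+\Phi_\Omega(x)\geq\sE_1$.
\end{lemma}

\begin{proof}
Testing the operator for $\Omega=\R^3$ on states without phonons outside $\Omega$ shows that it suffices to treat $\Omega=\R^3$. By scaling, $\kappa^2(\delta T+m\NN+\Phi)$ is unitarily equivalent to $mH_1$ with coupling constant $\alpha m^{-3/2}\delta^{-1/2}$ and field $B\delta/m$. So for $\alpha=\alpha_0$ the claim follows from \cite{FG2015}.

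At fixed $L$ the infimum of the spectrum is non-decreasing in $\kappa$. Indeed, let $s=\kappa/\kappa'\leq1$, and let $J:\FF\to\FF\otimes\FF$ be the second quantization of the isometry $h\mapsto sh\oplus\sqrt{1-s^2}\,h$. The $\kappa$-operator, acting on the first copy of $\FF$, has the same expectation in $J\Psi$ as the $\kappa'$-operator has in $\Psi$.
\end{proof}

The lemma remains true if $a$ is multiplied by a phase. Together with polarization it therefore gives
\begin{equation}\label{apriori}
\sH_N\geq\frac12\Big(\sum_jT_j+\NN\Big)-C,\qquad
|\sprod{\Psi'}{\kappa^{-1}a(1_\Omega g_{x_j})\Psi}|\leq C\|\Psi'\|_+\|\Psi\|_+ .
\end{equation}

Let $P_j$ project the $j$th electron onto the lowest Landau level, and let $P=P_1P_2$. In the angular momentum basis $|n\rangle$, $n\geq0$, of this level, radial functions of $x^\perp$ are diagonal, and $b|x^\perp|^2/2$ has the Gamma distribution with parameter $n+1$. The same is true, with $b/4$ in place of $b/2$, for the relative coordinate of two electrons (cf.\ \cite{Hal1983}). These distributions increase stochastically with $n$. Hence
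\begin{equation}\label{haldane}
P\,\big(|x_1^\perp-x_2^\perp|^2+z^2\big)^{-1/2}P\leq v_*(z),
\end{equation}
where $v_*(z)$ is the expectation of the left side in $|0\rangle\otimes|0\rangle$. We have
$$
v_*(z)\leq\frac1{|z|},\qquad \int_{-1}^1v_*\,dz=L+O(1),\qquad \hat v_*(k)=\int_0^\infty\frac{e^{-t/b}}{k^2+t}\,dt,
$$
with the convention $\hat v(k)=\int e^{-ikz}v(z)\,dz$. For $a>0$ let $v_a(z)=(a^2+z^2)^{-1/2}$. With Euler's constant $\gamma_E$ we define, for real $n$ and $n'$,
$$
w(n,n')=-\frac1{2\pi}\int(\ln k^2+\gamma_E)\,\overline{\hat n(k)}\,\hat n'(k)\,dk,\qquad w(n)=w(n,n).
$$

\begin{lemma}\label{kernel-lm}
Let $(v,\sigma)$ be either $(v_*,L)$ or $(v_a,\,2\ln(2/a)-\gamma_E)$. On bounded subsets of $L^1\cap H^1(\R)$,
$$
\sprod{n}{v*n'}=\sigma\sprod{n}{n'}+w(n,n')+O(e^{-\sigma/4}).
$$
On such sets $w$ is bounded and uniformly continuous in the $L^2$-norm, and $w(n(\cdot-y),n')\to0$ as $|y|\to\infty$.
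\end{lemma}

\begin{proof}
The expansions of the exponential integral $\hat v_*$ and of the Bessel function $\hat v_a(k)=2K_0(a|k|)$ give $|\hat v(k)-\sigma+\ln k^2+\gamma_E|\leq Ce^{-\sigma/4}|k|^{1/2}$ for all $k$. In the integral defining $w$, small $k$ are controlled by the $L^1$-norms and large $k$ by the $H^1$-norms. The last statement is the Riemann-Lebesgue lemma.
\end{proof}

We next collect elementary facts on the one-dimensional functionals. The minimum of $\EE(f):=\|f'\|^2-2\|f\|_4^4$ on the unit sphere of $L^2(\R)$ is $-1/3$. The minimizers have the density $n_*:=\frac12\sech^2$, up to translations \cite{Ke1961}. For normalized $f\in H^1(\R^2)$ let $n_1,n_2$ be the marginals of $|f|^2$, let $f^\circ(z)=f(z,z)$, and let $q(s)=\int|f(z+s,z)|^2dz$. Then
\begin{equation}\label{sobolev}
\|n_j\|_\infty,\ \|q\|_\infty\leq\|\nabla f\|,\qquad \|n_j'\|\leq2\|\nabla f\|^{3/2},\qquad \big|\sqrt{q(s)}-\|f^\circ\|\big|\leq|s|^{1/2}\|\nabla f\|.
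\end{equation}
In particular, $\EE_u(f)\leq1$ implies $\|\nabla f\|^2+u\|f^\circ\|^2\leq C$. Replacing $|f|^2$ by its symmetrization leaves $n_f=n_1+n_2$ unchanged and does not increase $\EE_u$. So in minimizing $\EE_u$ we may take $f$ symmetric and non-negative.

\begin{prop}\label{upper-prop}
For all $u\geq0$,
$$
\sE_1\leq-\frac13-\frac2L\,w(n_*)+o(1/L),\qquad \sE_2(u)\leq-\frac23-\Delta(u)+\frac{C(1+u)}{L}.
$$
The bounds are obtained with product states $\psi\otimes\eta$. In the second one $\psi$ may be chosen symmetric or antisymmetric.
\end{prop}

\begin{proof}
If $\psi$ has the density $\rho$, the optimal coherent state $\eta$ gives the phonon terms the value $-\frac2LI(\rho,\rho)$, where $I(\rho,\rho')=\iint\rho(x)\rho'(y)|x-y|^{-1}dxdy$. For $N=1$ take $\psi=|0\rangle\otimes\sqrt{n_*}$ and use Lemma~\ref{kernel-lm}.

For $N=2$ take a symmetric approximate minimizer $f$ of $\EE_u$. Multiply it by $|0\rangle\otimes|0\rangle$ or by $(|0\rangle\otimes|1\rangle-|1\rangle\otimes|0\rangle)/\sqrt2$. By \eqref{haldane} and \eqref{sobolev} the expectation of $|x_1-x_2|^{-1}$ is at most $\int v_*q\leq L\|f^\circ\|^2+C$. In the first case $I(\rho,\rho)=\sprod{n_f}{v_**n_f}$. In the second case $\hat v_*$ is replaced by
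$$
\int_0^\infty\Big(1-\frac t{4b}\Big)^2\frac{e^{-t/b}}{k^2+t}\,dt\geq\hat v_*(k)-\frac12 .
$$
In both cases $I(\rho,\rho)\geq L\|n_f\|^2-C$.
\end{proof}

\section{The One-Dimensional Bipolaron}

\begin{theorem}\label{oned-thm}
$\Delta(u)>0$ for all $u\geq0$, and $\lim_{u\to\infty}u^{-1}\ln\Delta(u)=-1/8$.
\end{theorem}

We compare with impenetrable particles, which are free fermions in disguise \cite{Gi1960}. Let $V\in L^2\cap L^\infty(\R)$ be real. Let $-\mu_1^2,-\mu_2^2,\dots$ be the negative eigenvalues of $-\partial^2-V$ in increasing order, with real normalized eigenfunctions $\ph_j$. We set $\mu_j=0$ if there are fewer than $j$ of them. The sharp Lieb-Thirring inequality \cite{LTh1976} states that $\sum_j\mu_j^3\leq\frac3{16}\|V\|^2$. It implies
\begin{equation}\label{LT}
\Lambda(V):=\frac23-\mu_1^2-\mu_2^2+\frac18\|V\|^2\geq\frac13\sum_{j=1}^2(\mu_j-1)^2(1+2\mu_j)+\frac23\mu_3^3 .
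\end{equation}
For real $f\in H^1(\R^2)$ let
$$
Q(f)=\|\nabla f\|^2-\int\big(V(z_1)+V(z_2)\big)f^2+(\mu_1^2+\mu_2^2)\|f\|^2 .
$$
By completion of the square, for normalized $f$,
\begin{equation}\label{dual}
\EE_u(f)+\tfrac23\leq Q(f)+u\|f^\circ\|^2+\Lambda(V),\qquad\text{with equality if }V=4n_f .
\end{equation}

A symmetric $f$ can be written as $f=f_0+\zeta$, where $\zeta\in H^1$ solves $(1-\partial_1^2-\partial_2^2)\zeta=0$ off the diagonal and $\zeta^\circ=f^\circ$. Then $f_0$ and $\zeta$ are orthogonal in $H^1$. A Fourier transform along the diagonal shows that $\|\zeta\|\leq C\|f^\circ\|$. Hence, with $C$ depending only on $\|V\|_\infty$,
\begin{equation}\label{harmonic}
Q(f)\geq Q(f_0)-C\|f^\circ\|\big(\|f_0\|+\|f^\circ\|\big).
\end{equation}
Since $\sgn(z_2-z_1)f_0$ is an antisymmetric function in $H^1$, we have $Q(f_0)\geq0$.

If $\mu_2>0$, let
$$
\psi_0=2^{-1/2}\sgn(z_2-z_1)\big(\ph_1(z_1)\ph_2(z_2)-\ph_2(z_1)\ph_1(z_2)\big),\qquad W=\ph_1\ph_2'-\ph_1'\ph_2 .
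$$
The operator associated with $Q$ maps $\psi_0$ to $-2\sqrt2\,W(z_1)\delta(z_2-z_1)$, and $\psi_0^\circ=0$. Therefore
\begin{equation}\label{key-id}
Q(c\psi_0+\eta)=-4\sqrt2\,c\,\sprod{W}{\eta^\circ}+Q(\eta),\qquad c\in\R,\ \eta\in H^1(\R^2).
\end{equation}
Finally, with $d:=(\mu_1^2-\mu_2^2)/4$,
\begin{equation}\label{wronski}
W(z)=4d\int_z^\infty\ph_1\ph_2=-4d\int_{-\infty}^z\ph_1\ph_2,\qquad\text{and so}\quad|W|\leq2d .
\end{equation}

\begin{lemma}\label{compact-lm}
The following statements hold after passing to a subsequence.
\begin{itemize}
\item[(a)] If $\EE(f)\to-1/3$ along a normalized sequence, then $|f|^2-n_*(\cdot-y)\to0$ in $L^2$ for suitable points $y$.
\item[(b)] If $u\to\infty$ and $\EE_u(f)\leq-2/3+o(1)$ along a normalized sequence, then $n_f-n_*(\cdot-y_1)-n_*(\cdot-y_2)\to0$ in $L^2$ for suitable points with $y_2-y_1\to\infty$. Moreover, for $V=4n_f$ we have $\mu_1,\mu_2\to1$ and $\mu_3\to0$.
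\end{itemize}
\end{lemma}

\begin{proof}
We prove (b). Part (a) is the same argument with one eigenvalue. We may take $f$ symmetric and non-negative. Then $V=4n_f$ is bounded in $L^1\cap H^1$ and $\|f^\circ\|\to0$. By \eqref{dual} and \eqref{harmonic}, $\Lambda(V)\to0$. By \eqref{LT}, $\mu_1,\mu_2\to1$, $\mu_3\to0$ and $\|V\|^2\to32/3$.

Unit vectors $\ph$ in the span of $\ph_1,\ph_2$ are bounded in $H^2$ and satisfy $\int V\ph^2\geq1/2$. Since $\int V=8$, it follows that $\|\ph\|_\infty\geq1/4$. Let $y_1$ be a maximum point of $|\ph_1|$. Along a subsequence $V(\cdot+y_1)$ converges locally uniformly to some $V^{(1)}$. The functions $\ph_j(\cdot+y_1)$ converge in the same sense to $L^2$-solutions of $-\ph''-V^{(1)}\ph=-\ph$, the first of which is not zero.

Eigenvalues in one dimension are simple. So some normalized combination $\ph$ of $\ph_1$ and $\ph_2$ tends to zero near $y_1$, and a maximum point $y_2$ of $|\ph|$ satisfies $|y_2-y_1|\to\infty$. Around $y_2$ we obtain a second limit $V^{(2)}$ with eigenvalue $-1$. By the Lieb-Thirring inequality $\|V^{(i)}\|^2\geq16/3$, while the sum of these two numbers is at most $32/3$. Hence both equal $16/3$, and $V-\sum_iV^{(i)}(\cdot-y_i)\to0$ in $L^2$. The normalized eigenfunction $\ph$ of $V^{(i)}$ satisfies $\EE(\ph)=-\frac13-2\|\ph^2-V^{(i)}/4\|^2$. Thus $V^{(i)}$ is a translate of $4n_*$.
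\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{oned-thm}}]
Since $\Delta$ is non-increasing, it suffices to prove the asymptotics. Let $\eps\in(0,1/4)$. Constants may depend on $\eps$.

\emph{Lower bound on $\Delta$.} For small $d>0$ we take the two-soliton potential
$$
V=2(\ln\tau)'',\qquad \tau(z)=d\cosh2z+\cosh2dz .
$$
It is bounded uniformly in $d$. It is reflectionless, with exactly two eigenvalues, given by $\mu_1=1+d$ and $\mu_2=1-d$. The trace formula gives $\|V\|^2=\frac{16}3(\mu_1^3+\mu_2^3)$ \cite{GGKM1974}, so $\Lambda(V)=2d^2$. The normalized eigenfunctions are $\ph_1=\sqrt{2d\mu_1}\,\cosh(\mu_2z)/\tau$ and $\ph_2=\sqrt{2d\mu_2}\,\sinh(\mu_1z)/\tau$. Hence $W=2d\sqrt{1-d^2}/\tau$, and
$$
\|W\|^2=(4+o(1))\,d^2\ln(1/d),\qquad(d\to0).
$$
By \eqref{wronski}, $\|W'\|\leq Cd\leq C\|W\|$. Let
$$
\eta(z_1,z_2)=\frac{2\sqrt2}{u}\,W\Big(\frac{z_1+z_2}2\Big)e^{-|z_1-z_2|}.
$$
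Then $\|\eta\|_{H^1}\leq C\|W\|/u$, and \eqref{key-id} gives
$$
Q(\psi_0+\eta)+u\|\eta^\circ\|^2\leq-\Big(\frac8u-\frac C{u^2}\Big)\|W\|^2 .
$$
We choose $\ln(1/d)=(1+\eps)u/16$ and insert the normalized $\psi_0+\eta$ in \eqref{dual}. For large $u$ this yields
$$
\Delta(u)\geq\Big(\frac{32+o(1)}{u}\ln\frac1d-2\Big)d^2\geq\eps\,e^{-(1+\eps)u/8}.
$$

\emph{Upper bound on $\Delta$.} Let $u\to\infty$ along any sequence. Choose symmetric $f\geq0$ with $\EE_u(f)+\frac23\leq-\Delta(u)/2$, and let $V=4n_f$. Lemma~\ref{compact-lm}(b) applies; we pass to its subsequence and set $R=y_2-y_1$.

Write $f=c\psi_0+\eta$ with $\eta\perp\psi_0$ and $|c|\leq1$, and decompose $\eta=\eta_0+\zeta$ as above. The second antisymmetric level lies $\mu_2^2-\mu_3^2\geq1/2$ above the first one, and $|\sprod{\eta_0}{\psi_0}|\leq\|\zeta\|$. Hence $Q(\eta_0)\geq\frac12\|\eta_0\|^2-C\|\eta^\circ\|^2$, and \eqref{harmonic} gives $Q(\eta)\geq-C\|\eta^\circ\|^2$. From \eqref{dual}, \eqref{key-id} and \eqref{LT} we conclude that
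\begin{equation}\label{oned1}
-\frac{\Delta(u)}2\geq(2-o(1))\,d^2-\frac{8}{u-C}\|W\|^2 .
\end{equation}

Let $\varrho(z)=\dist(z,\{y_1,y_2\})$. By the $H^1$-bound, the convergence in Lemma~\ref{compact-lm} is uniform. So $\mu_j^2-V\geq(1-\eps)^2$ wherever $\varrho\geq C$. The maximum principle and the eigenvalue equation give $|\ph_j|+|\ph_j'|\leq Ce^{-(1-\eps)\varrho}$ for $j=1,2$. At the midpoint $m$ of $[y_1,y_2]$ we therefore have
$$
W(m)^2\leq\min\{4d^2,\ Ce^{-2(1-\eps)R}\}.
$$
By \eqref{wronski}, $|W-W(m)|\leq Cde^{-\varrho}$ on $[y_1,y_2]$, and $|W|\leq Cde^{-\varrho}$ elsewhere. Thus $\|W\|^2\leq R\,W(m)^2+Cd^2$.

If $R\leq(1-\eps)u/16$, the right side of \eqref{oned1} is non-negative for large $u$, which is impossible. So $R>(1-\eps)u/16$, and \eqref{oned1} gives $\Delta(u)\leq CRe^{-2(1-\eps)R}\leq Ce^{-(1-3\eps)u/8}$.
\end{proof}

\section{The Lower Bound}

In this section we bound the energy of longitudinally confined electrons by a one-dimensional functional. It depends on the transverse distance $r\geq0$ of the two electrons. Let $r_*=Lb^{-1/2}$. Put $v^r=v_*$ if $r\leq4r_*$ and $v^r=v_{r/2}$ otherwise, and define
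\begin{align*}
\PP_1(f)&=\|f'\|^2-\frac2L\sprod{f^2}{v_**f^2},\\
\PP_2(r,f)&=\|\nabla f\|^2+\frac uL\int v_{r+2r_*}(z_1-z_2)f^2-\frac2L\Big(\sum_{j=1}^2\sprod{n_j}{v_**n_j}+2\sprod{n_1}{v^r*n_2}\Big).
\end{align*}
Let $F_1$ and $F_2(u)$ be the infima over $r$ and over normalized $f\geq0$ with $\|\nabla f\|^2\leq t_0$. The constant $t_0\geq1$ is fixed in Lemma~\ref{gauss-lm}. Both infima are negative, as one sees from solitons and $r\to\infty$.

\begin{prop}\label{lower-prop}
Let $0\leq u\leq(\ln L)^2$ and $1\leq\ell\leq\sqrt L$. Let $\Psi$ be normalized and supported where $z_j\in I_j$, with intervals $I_j$ of length $\ell$. Then
$$
\sprod{\Psi}{\sH_N\Psi}\geq F_N-C(\ln L)^9\ell^{2/3}L^{-4/3}-o(1/L).
$$
\end{prop}

The proof takes three lemmas. We may assume that $\sprod{\Psi}{\sH_N\Psi}\leq0$, so that $\|\Psi\|_+\leq C$ by \eqref{apriori}. We shall use the following standard bound. If $h\in L^2(\R^3)$, if the $R_k$ are unitary operators on the electron space, and if $Z=\kappa^{-1}\int h(k)R_ka(k)\,dk$, then
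\begin{equation}\label{Z-bound}
\|Z\Psi\|+\|Z^*\Psi\|\leq2\|h\|\,\|(\NN+1)^{1/2}\Psi\| .
\end{equation}
The first step is the \emph{projection onto the lowest Landau level}.

\begin{lemma}\label{landau-lm}
$\sprod{\Psi}{\sH_N\Psi}\geq\sprod{P\Psi}{\sH_NP\Psi}-Cb^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\Psi^0=P\Psi$ and $\Psi^\perp=\Psi-\Psi^0$. On the range of $1-P$ we have $\sum_jT_j\geq2b$. Hence $\|\Psi^\perp\|\leq Cb^{-1/2}$ and $\|D_j\Psi^\perp\|\leq C$. Also $\sprod{\Psi^\perp}{\sH_N\Psi^\perp}\geq0$ by \eqref{apriori}. It remains to bound the off-diagonal terms.

The expectation of $|x_1-x_2|^{-1}$ is at most $Cb^{-1/2}$ in $\Psi^\perp$, by the Hardy and diamagnetic inequalities. It is at most $CL$ in $\Psi^0$, by \eqref{haldane} and \eqref{sobolev}. By Cauchy-Schwarz the off-diagonal Coulomb term is $O(b^{-1/4})$.

By \eqref{Z-bound}, the modes $|k|\leq\sqrt b$ of $\Phi$ contribute at most $Cb^{1/4}\|\Psi^\perp\|\leq Cb^{-1/4}$. Following \cite{LY1958,LT1997,GW2013}, we write the remaining modes as $\sum_{l=1}^3[D_l,Z_l-Z_l^*]$, where $D_l$ are the components of $D$. Here $Z_l$ is as in \eqref{Z-bound}, with $R_k=e^{ikx}$ and $h=k_l(\pi\sqrt L|k|^3)^{-1}1_{|k|>\sqrt b}$, so that $\|h\|\leq Cb^{-1/4}$. With $\tilde Z_l=Z_l-Z_l^*$, the terms $\sprod{D_l\Psi^\perp}{\tilde Z_l\Psi^0}$ and $\sprod{\tilde Z_3\Psi^\perp}{D_3\Psi^0}$ are $O(b^{-1/4})$. For $l=1,2$ we have $\|D_lP\|\leq\sqrt b$, and therefore
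$$
|\sprod{\Psi^\perp}{\tilde Z_lD_l\Psi^0}|\leq Cb^{-1/2}\,b^{-1/4}\,b^{1/2}. \qedhere
$$
\end{proof}

The second step is the \emph{localization of the guiding centers}, which costs no kinetic energy. For $p\in\R^2$ the compression of $e^{ipx^\perp}$ to the lowest Landau level is $e^{-|p|^2/4b}W_p$. Here $W_p=e^{ipX}$ is unitary, and the components of the guiding center $X$ have the commutator $\pm i/b$. The magnetic translations $\tau_Y$, $Y\in\R^2$, satisfy
$$
\tau_YW_p\tau_Y^*=e^{-ipY}W_p,\qquad \int\tau_YA\tau_Y^*\,dY=\Tr A
$$
for trace class $A$, where $dY$ is $b/2\pi$ times Lebesgue measure.

Let $M=\lceil(\ln L)^4\rceil$. Let $S$ be the multiple of $\sum_{n<M}(M-n)|n\rangle\langle n|$ with $S\geq0$ and $\Tr S^2=1$, and let $S_Y=\tau_YS\tau_Y^*$. Then
\begin{equation}\label{average}
\int S_YW_pS_Y\,dY=c(p)W_p,\qquad c(p)=\Tr(SW_pSW_p^*)=1-\tfrac12\|[S,W_p]\|_{HS}^2 .
\end{equation}
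The function $c$ is even, $0\leq c\leq1$ and $c(0)=1$. Moreover $\|[S,W_p]\|_{HS}\leq\|[S,pX]\|_{HS}$. The operator $pX$ connects only $|n-1\rangle$ and $|n\rangle$, with matrix elements of modulus $|p|\sqrt{n/2b}$. Consecutive eigenvalues of $S$ differ by at most $CM^{-3/2}$. It follows that
\begin{equation}\label{c-bound}
1-c(p)\leq\frac{C|p|^2}{bM}.
\end{equation}
Let $\sH_N'$ be obtained from $\sH_N$ by replacing $g_x$ with
$$
g_x'(k)=g_x(k)\,c(k^\perp)^{-1}\,1\big(|k^\perp|^2\leq b\sqrt M\big),
$$
which is square integrable. For $Y=(Y_1,Y_2)$ let $\Psi_Y=(S_{Y_1}\otimes S_{Y_2})P\Psi$. Then $\int\|\Psi_Y\|^2dY=\|P\Psi\|^2$.

\begin{lemma}\label{center-lm}
$\sprod{P\Psi}{\sH_NP\Psi}\geq\int\sprod{\Psi_Y}{\sH_N'\Psi_Y}\,dY-o(1/L)$.
\end{lemma}

\begin{proof}
By \eqref{average}, the integral over $Y$ reproduces exactly the kinetic energy, the phonon energy, and the interaction with the modes $|k^\perp|^2\leq b\sqrt M$. For the other modes we use $(1+ik_3)e^{ik_3z}=e^{ik_3z}+[\partial_z,e^{ik_3z}]$. On the range of $P$ their annihilation part is thus $Z+[\partial_z,Z]$, with $R_k=e^{ik_3z}W_{k^\perp}$ and
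$$
h(k)=\frac{e^{-|k^\perp|^2/4b}\,1(|k^\perp|^2>b\sqrt M)}{\pi\sqrt L\,|k|\,(1+ik_3)} .
$$
By \eqref{Z-bound} they contribute at most $C\|h\|\leq Ce^{-\sqrt M/4}=o(1/L)$. Finally,
$$
P\frac1{|x_1-x_2|}P=\frac1{2\pi}\int\frac{dp}{|p|}\,e^{-|p||z_1-z_2|}\,e^{-|p|^2/2b}\,W_p\otimes W_{-p},
$$
and the integral over $Y$ inserts a factor $c(p)^2$. By \eqref{sobolev} the expectation of $e^{-|p||z_1-z_2|}$ is at most $C/|p|$. So by \eqref{c-bound} the repulsion changes by at most $Cu/(LM)=o(1/L)$.
\end{proof}

The third step is the \emph{passage to a classical field}. We fix $Y$ and let
$$
\KK=L^2(I_1\times I_2)\otimes\Ran S_{Y_1}\otimes\Ran S_{Y_2},
$$
with Dirichlet conditions. For normalized $\psi\in\KK$ let $t(\psi)=\sum_j\|\partial_{z_j}\psi\|^2$, and let $e(\psi)\geq t(\psi)$ be the sum of $t(\psi)$ and the repulsion energy. Let $\rho=\rho_1+\rho_2$ be the density of $\psi$, and let $G_\psi=\int g_x'\rho(x)\,dx$.

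\begin{lemma}\label{gauss-lm}
There is a constant $t_0$ such that, on $\KK\otimes\FF$,
$$
\sH_N'\geq\min\{0,m_Y\}-C(\ln L)^9\ell^{2/3}L^{-4/3},\qquad m_Y:=\inf_{t(\psi)\leq t_0}\big(e(\psi)-\|G_\psi\|^2\big).
$$
\end{lemma}

\begin{proof}
We realize $\FF$ as the $L^2$-space of the standard Gaussian process $\xi$ over the real Hilbert space $\{G\in L^2\mid G(-k)=\overline{G(k)}\}$. Then $a(G)+a^*(G)=\xi(G)$, and $\kappa^2\NN$ has the form $\Ex|\nabla\cdot|^2$. For a normalized $\KK$-valued function $\Psi(\xi)$ put $\phi(\xi)=\|\Psi(\xi)\|$. Then
$$
\sprod{\Psi}{\sH_N'\Psi}\geq\kappa^{-2}\Ex|\nabla\phi|^2+\Ex\Big[\phi^2\inf_\psi\big(e(\psi)+\kappa^{-1}\xi(G_\psi)\big)\Big].
$$
Gross' inequality $\Ex[\phi^2\ln\phi^2]\leq2\,\Ex|\nabla\phi|^2$ \cite{Gr1975} and the Gibbs variational principle give
\begin{equation}\label{LSI}
\sH_N'\geq-\frac1{2\kappa^2}\ln\Ex\sup_\psi\exp\big(-2\kappa^2e(\psi)-2\kappa\,\xi(G_\psi)\big).
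\end{equation}
We shall also use that $\Ex e^{Z}\leq\exp(\Ex Z+\lambda^2/2)$ if $Z$ is a $\lambda$-Lipschitz function of $\xi$ \cite{Le2001}.

Let $\gamma_j(z)$ be the transverse density matrix of the $j$th electron at height $z$. It is a non-negative $M\times M$ matrix whose trace $n_j(z)$ is the longitudinal density. We have $G_\psi=\GG\gamma$, where
\begin{equation}\label{G-map}
(\GG\gamma)(k)=g_0'(k)\,e^{-|k^\perp|^2/4b}\sum_j\int e^{-ik_3z}\Tr\big(\gamma_j(z)W_{-k^\perp}\big)\,dz .
\end{equation}
We regard $\GG$ as a real-linear map on $\bigoplus_jL^2(I_j;\text{Hermitian matrices})$, with the Hilbert-Schmidt norm on the matrices. For $|k^\perp|\geq1$ we use $|k|\geq|k^\perp|$ and Plancherel's theorem in $k_3$. For $|k^\perp|\leq1$ we bound the $z$-integral by Cauchy-Schwarz and use $\ell\leq L$. This gives
$$
\|\GG\gamma\|^2\leq C\sum_j\int\big(\Tr|\gamma_j(z)|\big)^2dz\leq CM\|\gamma\|^2 .
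$$
If $t(\psi)\leq t$, then, as in \eqref{sobolev}, $\|G_\psi\|\leq Ct^{1/4}$ and $\|\partial_z\gamma\|\leq Ct^{3/4}$.

Let $(e_{n,\nu})$, $n\geq1$, $1\leq\nu\leq NM^2$, be the orthonormal basis formed by the $n$th Dirichlet eigenfunctions of the $I_j$ and an orthonormal basis of matrices. For an integer $K\geq0$ let $\Pi$ project onto the span of the $\GG e_{n,\nu}$ with $n\leq K$. Its rank is at most $2M^2K$. By Cauchy-Schwarz,
$$
|\xi((1-\Pi)G_\psi)|\leq\|\partial_z\gamma\|\,Z_K,\qquad Z_K^2:=\sum_{n>K}\sum_\nu\Big(\frac{\ell}{\pi n}\Big)^2\xi\big((1-\Pi)\GG e_{n,\nu}\big)^2 .
$$
The variable $Z_K$ is independent of $\Pi\xi$. Its mean is at most $CM^{3/2}\ell(K+1)^{-1/2}$, and its Lipschitz constant is at most $CM^{1/2}\ell/(K+1)$.

Consider first the states with $t/2<t(\psi)\leq t$, where $t=2^it_0$ and $i\geq1$. The supremum of $|\xi(G_\psi)|$ over them has Lipschitz constant at most $Ct^{1/4}$. Taking $K=0$, we see that its mean is at most $Ct^{3/4}M^{3/2}\ell\leq C\kappa t^{3/4}$. These states therefore contribute at most $\exp(-\kappa^2(t-Ct^{3/4}))$ to the expectation in \eqref{LSI}. If $t_0$ is large enough, the sum over $i$ is at most $1$.

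For $t(\psi)\leq t_0$ we use, with $\delta=L^{-2}$,
$$
-2\kappa\,\xi(\Pi G_\psi)\leq\frac{1-\delta}2|\Pi\xi|^2+\frac{2\kappa^2}{1-\delta}\|G_\psi\|^2,\qquad \Ex\,e^{(1-\delta)|\Pi\xi|^2/2}\leq\delta^{-M^2K}.
$$
The logarithm of the contribution of these states is thus at most
$$
-2\kappa^2m_Y+C\Big(\frac{\kappa^2}{L^2}+M^2K\ln L+\frac{\kappa M^{3/2}\ell}{K^{1/2}}+\frac{\kappa^2M\ell^2}{K^2}\Big).
$$
The lemma follows from \eqref{LSI}, from $\kappa\geq cL$, and from the choice $K=\lceil(L\ell)^{2/3}\rceil$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{lower-prop}}]
By the three lemmas, and since $F_N<0$ and $\|P\Psi\|\leq1$, it suffices to show that $m_Y\geq F_N-o(1/L)$ uniformly in $Y$. Let $t(\psi)\leq t_0$, and let $f(z_1,z_2)$ be the norm of $\psi$ in the transverse variables. Then $\|\nabla f\|^2\leq t(\psi)$, and the marginals of $f^2$ are the $n_j$.

On the support of $g'_x$ we have $c(k^\perp)^{-2}\leq1+C|k^\perp|^2/(bM)$. By \eqref{G-map} and Plancherel's theorem,
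$$
\|G_\psi\|^2\leq\frac2LI(\rho,\rho)+\frac C{LM}.
$$
Applying \eqref{haldane} to $\gamma_i(z)\otimes\gamma_j(z')$ gives $I(\rho_i,\rho_j)\leq\sprod{n_i}{v_**n_j}$. This finishes the case $N=1$.

Let $N=2$ and $r=|Y_1-Y_2|$. In any state from $\Ran S_{Y_j}$, the event $|x_j^\perp-Y_j|>r_*$ has probability at most $2^Me^{-L^2/4}\leq e^{-L^2/5}$. This is Chebyshev's inequality for the Gamma distribution. Hence the expectation of $|x_1-x_2|^{-1}$ is at least
$$
\int v_{r+2r_*}(z_1-z_2)f^2-C\sqrt b\,e^{-L^2/5}.
$$
A normalized transverse density in the lowest Landau level is bounded by $b/2\pi$, so its Coulomb potential is bounded by $C\sqrt b$. For $r>4r_*$ it follows in the same way that
$$
I(\rho_1,\rho_2)\leq\sprod{n_1}{v_{r/2}*n_2}+C\sqrt b\,e^{-L^2/5}.
$$
Altogether, $e(\psi)-\|G_\psi\|^2\geq\PP_2(r,f)-o(1/L)$.
\end{proof}

\section{The Strong Field Limit}

It remains to compare $F_N$ with the functionals $\EE$ and $\EE_u$. Part (c) of the next lemma is where the number $4$ in \eqref{main1} enters the lower bound.

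\begin{lemma}\label{classical-lm}
As $L\to\infty$, the following holds.
\begin{itemize}
\item[(a)] $F_1\geq-\frac13-C/L$.
\item[(b)] For fixed $u$, $F_2(u)\geq-\frac23-\Delta(u)-o(1)$.
\item[(c)] For fixed $\eps>0$ and $u=(8+\eps)\ln L$, $F_2(u)\geq-\frac23-\frac4Lw(n_*)-o(1/L)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{sobolev}, Lemma~\ref{kernel-lm} applies to all densities that occur. This proves (a). For (b) and (c) consider any sequence $(L,r,f)$ with $L\to\infty$. It suffices to prove the bounds for $\PP_2(r,f)$ along a subsequence. In (c) we may assume that $\PP_2(r,f)\leq-\frac23+C/L$. Let $\sigma\leq L$ be the number assigned to $v^r$ in Lemma~\ref{kernel-lm}. We may assume that $\sigma\to\infty$ or that $\sigma$ is bounded above.

\emph{Case 1: $\sigma\to\infty$.} Then $-2\ln(r+2r_*)=(1+o(1))\sigma$. By \eqref{sobolev}, $q(s)\geq(1-1/\sigma)\|f^\circ\|^2-\sigma t_0|s|$. Integrating over $|s|\leq\sigma^{-2}$ we find
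$$
\int v_{r+2r_*}(z_1-z_2)f^2\geq(1-o(1))\,\sigma\|f^\circ\|^2-2t_0/\sigma .
$$
In (c) we first lower $u$ to $(8+\eps)\ln\sigma$. Then $u/\sigma\to0$ in both (b) and (c). Lemma~\ref{kernel-lm} and $\|\nabla f\|^2\geq\sum_j\|(\sqrt{n_j})'\|^2$ give
\begin{equation}\label{convex}
\PP_2(r,f)\geq\Big(1-\frac\sigma L\Big)\sum_{j=1}^2\EE(\sqrt{n_j})+\frac\sigma L\,\EE_{u'}(f)-\frac2L\,w(n_f)-o(1/L),
\end{equation}
where $u'=(1-o(1))u$ in (b) and $u'=(8+\eps-o(1))\ln\sigma$ in (c). The sum is at least $-2/3$. Since $\Delta\geq0$ and $\|f^\circ\|\leq C$, (b) follows.

In (c), \eqref{convex} implies $\EE_{u'}(f)\leq-\frac23+C/\sigma$. By Lemmas~\ref{compact-lm}(b) and \ref{kernel-lm}, $w(n_f)\to2w(n_*)$. By Theorem~\ref{oned-thm}, $\sigma\Delta(u')\to0$. Inserting both facts in \eqref{convex} proves (c).

\emph{Case 2: $\sigma$ is bounded above.} Then $r\geq c>0$, so $v^r=v_{r/2}\leq C$, and
$$
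\PP_2(r,f)\geq\sum_{j=1}^2\Big(\EE(\sqrt{n_j})-\frac2Lw(n_j)\Big)+\frac1L\Big(u\int v_{r+2r_*}(z_1-z_2)f^2-4\sprod{n_1}{v_{r/2}*n_2}-o(1)\Big).
$$
This gives (b). In (c) it follows that $\EE(\sqrt{n_j})\to-1/3$. By Lemma~\ref{compact-lm}(a), $n_j-n_*(\cdot-y_j)\to0$ in $L^2$, and hence in $L^1$, both densities having mass one. Thus $w(n_j)\to w(n_*)$. If $r+|y_1-y_2|\to\infty$, then $\sprod{n_1}{v_{r/2}*n_2}\to0$. If $r+|y_1-y_2|$ stays bounded, then $\int v_{r+2r_*}(z_1-z_2)f^2\geq c>0$, while $u\to\infty$. In either case the last bracket is at least $-o(1)$.
\end{proof}

By the IMS formula, confining each $z_j$ to an interval of length $\ell=\sqrt L$ costs $C/L$. Proposition~\ref{lower-prop} and Lemma~\ref{classical-lm}(a) therefore give
\begin{equation}\label{one-lower}
\sE_1\geq-\frac13-\frac{C(\ln L)^9}{L}.
\end{equation}

\begin{theorem}\label{limit-thm}
For all $\alpha>0$ and $U\geq0$,
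$$
\lim_{B\to\infty}\frac{2E_1(\alpha,B)-E_2(\alpha,U,B)}{(\ln B)^2}=\frac{\alpha^2}4\,\Delta(2U/\alpha)>0 .
$$
\end{theorem}

\begin{proof}
The same localization, with Lemma~\ref{classical-lm}(b), gives $\sE_2(u)\geq-\frac23-\Delta(u)-o(1)$. By Proposition~\ref{upper-prop} and \eqref{one-lower}, $2\sE_1-\sE_2(u)\to\Delta(u)$. This number is positive by Theorem~\ref{oned-thm}, and $\kappa^2\sim\alpha^2(\ln B)^2/4$.
\end{proof}

\section{The Critical Repulsion}

We now come to the precise form of \eqref{main1}.

\begin{theorem}\label{main-thm}
For all $\alpha_0,\eps>0$ there exists $B_0$ such that, for $\alpha\geq\alpha_0$ and $B\geq B_0\alpha^2$,
\begin{align*}
E_2(\alpha,U,B)&<2E_1(\alpha,B)\qquad\text{if}\quad U\leq(4-\eps)\,\alpha\ln\ln(B/\alpha^2),\\
E_2(\alpha,U,B)&\geq2E_1(\alpha,B)\qquad\text{if}\quad U\geq(4+\eps)\,\alpha\ln\ln(B/\alpha^2).
\end{align*}
Both statements remain true if $H_2$ is restricted to symmetric or to antisymmetric functions of $x_1,x_2$.
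\end{theorem}

The second inequality allows for no error term. So distant electrons must be compared with $\sE_1$ itself. The following lemma is an operator version of an estimate from \cite{FLST2011}; see also \cite{AL2013,We2013}.

\begin{lemma}\label{apart-lm}
Let $Q_1,Q_2$ be cubes at distance $s>0$. On states supported in $Q_1\times Q_2$,
$$
\sH_2(0)\geq2\sE_1-\frac C{Ls}.
$$
\end{lemma}

\begin{proof}
Split $\R^3$ into half-spaces $\Omega_j\supset Q_j$ whose common boundary has distance $s/2$ from both cubes. Then $\sH_2(0)$ is the sum of
$$
T_1+\NN_{\Omega_1}+\Phi_{\Omega_1}(x_1)+\Phi_{\Omega_1}(x_2)
$$
and the same expression with the indices interchanged. Fix $x_2\in Q_2$ and let $h=1_{\Omega_1}g_{x_2}$. The unitary shift $a\mapsto a-\kappa h$ commutes with $T_1$. It turns the above operator into
$$
T_1+\NN_{\Omega_1}+\Phi_{\Omega_1}(x_1)-\|h\|^2-2\sprod{g_{x_1}}{h}.
$$
By \eqref{position}, $\|h\|^2\leq C/(Ls)$ and $\sprod{g_{x_1}}{h}\leq2/(Ls)$ for $x_1\in Q_1$. It remains to apply Lemma~\ref{form-lm}.
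\end{proof}

Cutting the electrons into cubes of side $\ell$ by the IMS formula costs $\ell^{-2}$, while the repulsion gains only $u/(L\ell)$. The next proposition achieves the cost $L^{-2}$ with $\ell$ of order $\ln L$.

\begin{prop}\label{local-prop}
There are constants $C_1,C,u_0$ with the following property. Let $\sE^{\Box}(u)$ be the infimum of $\sH_2(u)$ over normalized states in which both electrons lie in one cube of side $C_1\ln L$. Then, for $u\geq u_0$ and large $L$,
$$
\sE_2(u)\geq\min\{2\sE_1,\sE^\Box(u)\}-CL^{-2}.
$$
\end{prop}

\begin{proof}
Let $\Psi$ be normalized. As $\sE_1<0$, we may assume that $\sprod{\Psi}{\sH_2\Psi}\leq0$, so that $\|\Psi\|_+\leq C$. Put $\beta=10^{-3}$, $p=24000$ and $\ell=22\ln L$.

\emph{Step 1: finding walls that contain few phonons.} For $i=1,2,3$ and $j=1,\dots,p$ let
$$
\Gamma_{ij}=\{y\in\R^3\mid y_i\in(j+p\Z)\ell+[0,\ell)\},\qquad \NN_{ij}=\NN_{\Gamma_{ij}} .
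$$
The $\NN_{ij}$ commute, and $\sum_j\NN_{ij}=\NN$ for each $i$. Choose smooth real functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[0,\beta]$ and $\chi=0$ on $[2\beta,\infty)$. Define
$$
\chi_{ij}=\chi(\NN_{ij})\prod_{l<j}\tilde\chi(\NN_{il})\quad(1\leq j\leq p),\qquad \chi_{i0}=\prod_{l=1}^p\tilde\chi(\NN_{il}),
$$
and $\chi_J=\chi_{1j_1}\chi_{2j_2}\chi_{3j_3}$ for $J=(j_1,j_2,j_3)$. Then $\sum_J\chi_J^2=1$, and $\chi_J$ commutes with every term of $\sH_2$ except the $\Phi(x_j)$.

Let $\Omega$ be one of the $p^3$ sets $\Gamma_{1l_1}\cap\Gamma_{2l_2}\cap\Gamma_{3l_3}$. Moving $a(1_\Omega g_x)$ through $\chi_J$ shifts three of the arguments of $\chi_J$ by $\kappa^{-2}$. Denoting the shifted function by $\chi_J^\Omega$, we obtain
$$
\sum_J\chi_J\,a(1_\Omega g_x)\,\chi_J=(1-R_\Omega)\,a(1_\Omega g_x),\qquad R_\Omega=\frac12\sum_J(\chi_J-\chi_J^\Omega)^2\leq C\kappa^{-4}.
$$
Since $R_\Omega$ commutes with the $T_j$ and with $\NN$, \eqref{apriori} gives
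$$
\sprod{\Psi}{\sH_2\Psi}\geq\sum_J\sprod{\chi_J\Psi}{\sH_2\chi_J\Psi}-C\kappa^{-4}.
$$
If some $j_i=0$, then $\NN\geq p\beta=24$ on the range of $\chi_J$. On this range Lemma~\ref{form-lm} gives
$$
\sH_2\geq\tfrac12\NN+\sum_j\big(T_j+\tfrac14\NN+\Phi(x_j)\big)\geq12-\tfrac{32}3-o(1)>2\sE_1 .
$$
From now on we fix $J$ with all $j_i\neq0$ and let $\Gamma=\bigcup_i\Gamma_{ij_i}$. On the range of $\chi_J$ we have $\NN_\Gamma\leq6\beta$.

\emph{Step 2: an electron inside the walls is expensive.} Suppose that, in addition, $\dist(x_1,\Gamma^c)\geq1$ on the support of the state. Then $\|1_{\Gamma^c}g_{x_1}\|^2\leq C/L$. By Lemma~\ref{form-lm},
\begin{align*}
\sH_2&\geq\big(T_1+4\NN_\Gamma+\Phi_\Gamma(x_1)\big)-4\NN_\Gamma+\big(\tfrac1{10}\NN_{\Gamma^c}+\Phi_{\Gamma^c}(x_1)\big)+\big(T_2+\tfrac9{10}\NN+\Phi(x_2)\big)\\
&\geq-\tfrac1{48}-24\beta-\tfrac{100}{243}-o(1)\geq-\tfrac12 .
\end{align*}
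The same holds with the electrons interchanged.

\emph{Step 3: cutting inside the walls.} Let $\Sigma$ be the union of the middle planes of the slabs that make up $\Gamma$. It divides $\R^3$ into cubic cells of side $p\ell$. Define
$$
\theta(x)=\min\Big\{\frac\pi2,\ \Big[\Big(\frac\pi2+\frac1L\Big)e^{-(\dist(x,\Sigma)-1)/10}-\frac1L\Big]_+\Big\}.
$$
Then $\cos\theta$ vanishes within distance $1$ of $\Sigma$. For large $L$, $\sin\theta$ vanishes unless $\dist(x,\Gamma^c)\geq1$. Moreover $|\nabla\theta|\leq(\theta+1/L)/10$, and so
$$
|\nabla\theta|^2\leq\tfrac1{20}\sin^2\theta+L^{-2}.
$$
We apply the IMS formula to $\chi_J\Psi$, with the four products of $\cos\theta(x_1)$ or $\sin\theta(x_1)$ with $\cos\theta(x_2)$ or $\sin\theta(x_2)$. The error is at most $2L^{-2}\|\chi_J\Psi\|^2$ plus $1/10$ times the total squared norm of the three pieces that contain a sine. By Step 2 these pieces have energy at least $-\frac12-\frac1{10}$ per unit squared norm, even after paying this error. By Proposition~\ref{upper-prop} this exceeds $2\sE_1$.

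The remaining piece splits, without error, into parts supported in products $Q_1\times Q_2$ of two cells. If the cells coincide or touch, both electrons lie in a cube of side $2p\ell=:C_1\ln L$, and the energy is at least $\sE^\Box(u)$. Otherwise the cells have a distance $s\geq p\ell$, and $|x_1-x_2|\leq5s$. By Lemma~\ref{apart-lm} the energy is then at least $2\sE_1+(u/5-C)/(Ls)$, which is at least $2\sE_1$ for $u\geq u_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main-thm}}]
Recall that $u=2U/\alpha$ and $\ln L=\ln\ln(B/\alpha^2)+o(1)$. By monotonicity in $u$ it suffices to prove, for each small $\eps>0$ and large $L$, binding at $u=(8-\eps)\ln L$ and its absence at $u=(8+3\eps)\ln L$.

\emph{Binding.} For $u=(8-\eps)\ln L$, Theorem~\ref{oned-thm} gives $\Delta(u)\geq L^{-1+\eps/16}$. By Proposition~\ref{upper-prop} and \eqref{one-lower},
$$
2\sE_1-\sE_2(u)\geq L^{-1+\eps/16}-C(\ln L)^9/L>0 .
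$$
This holds in both symmetry classes.

\emph{Absence of binding.} Let $u_i=(8+i\eps)\ln L$ for $i=1,2,3$. We apply Proposition~\ref{lower-prop} with $\ell=C_1\ln L$, then Lemma~\ref{classical-lm}(c), and then Proposition~\ref{upper-prop}. This gives
$$
\sE^\Box(u_1)\geq-\frac23-\frac4Lw(n_*)-o(1/L)\geq2\sE_1-o(1/L).
$$
In a cube of side $C_1\ln L$, raising $u_1$ to $u_2$ increases the repulsion by at least $\eps/(\sqrt3\,C_1L)$. Hence $\sE^\Box(u_2)\geq2\sE_1$, and Proposition~\ref{local-prop} yields
\begin{equation}\label{almost}
\sH_2(u_2)\geq2\sE_1-CL^{-2}.
\end{equation}

To remove the last error we partition the distance $|x_1-x_2|$ dyadically, as in \cite{FLST2011}. Let $s_n=2^nL$. Choose functions $\phi_n$ of $|x_1-x_2|$ with $\sum_{n\geq0}\phi_n^2=1$, such that $\phi_0$ is supported in $[0,2L]$ and $\phi_n$ is supported in $[s_n/2,2s_n]$ for $n\geq1$. This can be done so that the IMS error on the support of $\phi_n$ is at most $Cs_n^{-2}$.

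For $n=0$, by \eqref{almost}, the energy at repulsion $u_3$, including the localization error, is at least
$$
2\sE_1-\frac C{L^2}+\frac{\eps\ln L}{2L^2}\geq2\sE_1 .
$$
For $n\geq1$ we further localize each electron in cubes of side $s_n/100$, again at a cost $Cs_n^{-2}$. The pairs of cubes that occur have distance at least $s_n/4$. By Lemma~\ref{apart-lm} the energy is at least
$$
2\sE_1+\frac{u_3/2-C}{Ls_n}-\frac C{s_n^2}\geq2\sE_1,
$$
because $s_n\geq L$ and $u_3\to\infty$. Thus $\sH_2(u_3)\geq2\sE_1$ on all states, whatever their symmetry.
\end{proof}

The Pekar and Pekar-Tomasevich energies $E_P$ and $E_{PT}$ are the infima of $H_1$ and $H_2$ over product states $\psi\otimes\eta$. As Theorem~\ref{main-thm} is uniform in $\alpha$, it carries over to them.

\begin{corollary}
The critical repulsion for the inequality $E_{PT}<2E_P$ also satisfies \eqref{main1}.
\end{corollary}

\begin{proof}
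At fixed $B/\alpha^2$ and $U/\alpha$, the numbers $\alpha^{-2}E_P$ and $\alpha^{-2}E_{PT}$ do not depend on $\alpha$. Binding follows as above, since our trial states are products and $E_P\geq E_1$. In the other regime $E_{PT}\geq E_2\geq2E_1$ for all $\alpha\geq1$. By Theorem~3.1 of \cite{GW2013}, $\alpha^{-2}(E_1-E_P)\to0$ as $\alpha\to\infty$ at fixed $B/\alpha^2$. Hence $E_{PT}\geq2E_P$.
\end{proof}

\end{document}
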